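\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\M}{\mathbf{M}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\gt}{\widetilde{\mathbf{g}}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\NNb}{\underline{\mathcal{N}}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Lh}{\widehat{\mathcal{L}}}
\newcommand{\pr}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Local extension of Killing vector-fields]{Killing transport and the local extension of Killing vector-fields}
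\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ionescu and Klainerman
that Killing vector-fields of Ricci flat metrics extend across strongly
pseudo-convex hypersurfaces, in all dimensions and signatures. The vector-field
is continued, together with a candidate for its derivative, along the lines of
a coordinate system. This removes the need for a geodesic congruence and for a
gauge correction. We also give a short proof of their companion non-extension
theorem at the Kerr horizon, based on the analyticity of vacuum metrics with a
timelike Killing vector-field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the following question.

\textit{A Killing vector-field $Z$ is given in an open subset $O$ of a smooth
pseudo-riemannian manifold $(\M,\g)$. Can it be continued, as a Killing
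vector-field, past a point of $\pr O$?}

For real analytic metrics local continuation is possible by a theorem of Nomizu
\cite{No}. For smooth metrics, the natural class in the black hole rigidity
problem, one needs a field equation for $\g$ and a convexity condition on
$\pr O$.

\begin{definition}\label{def:pc}
The domain $O$ is strongly pseudo-convex at $p\in\pr O$ if, near $p$, it has the
form $\{f<0\}$, where $f$ is smooth, $df(p)\neq0$, and
\begin{equation}\label{pc}
\D^2f(X,X)<0\quad\text{for all }X\in T_p\M\setminus\{0\}\text{ with }
X(f)=\g(X,X)=0.
\end{equation}
\end{definition}

Our main purpose is to give a simple proof of the extension theorem of Ionescu
and Klainerman \cite[Theorem 1.2]{IK}.

\begin{theorem}\label{thm:ext}
Let $(\M,\g)$ be a smooth Ricci flat pseudo-riemannian manifold of dimension
$d$, and let $O\subseteq\M$ be strongly pseudo-convex at $p\in\pr O$. Then every
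smooth Killing vector-field $Z$ in $O$ has a Killing extension to a neighborhood
of $p$. The neighborhood can be chosen independently of $Z$.
\end{theorem}

The proof in \cite{IK} couples a wave equation for the curvature to transport
equations, a scheme that goes back to Alexakis \cite{Al} and to Alexakis,
Ionescu and Klainerman \cite{AIK}. The shortest version we know is the one
outlined in the survey \cite[Section 2.1 and Appendix A]{IK2}. There $Z$ is
extended by the Jacobi equation along a geodesic vector-field $L$. One proves
that $\pi=\Lie_Z\g$ annihilates $L$, and solves a further transport equation for
a $2$-form $\omega$, designed to produce a second cancellation in the direction
$L$. From $\pi$ and $\omega$ one builds three tensors $B,P,W$ and derives their
equations. Two Carleman inequalities, one for $\square_\g$ and one for $L$, then
show that these tensors vanish.

We keep the wave--transport scheme but reach it directly. The idea is to treat
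the derivative of $Z$ as an independent skew endomorphism $A$, and to continue
the pair $(Z,A)$ by Killing transport, a classical device of Kostant \cite{Ko}
and Geroch \cite{Ge} (see also \cite{No}). Then $B$ and $P$ are just the errors
in the two equations satisfied by the $1$-jet of a Killing vector-field, and
both cancellations hold by definition, for any transversal $L$. Geodesics,
$\pi$, $\omega$ and Weyl fields play no role, and the whole system follows from
the three short identities of Lemma \ref{lem:id}. For geodesic $L$ our tensors
agree, up to conventions, with those of \cite{IK}, and our transport equations
with those of \cite[Proposition 2.11]{IK2}. On the analytic side we need only
Gronwall's lemma and H\"ormander's Carleman inequality with one fixed quadratic
weight. We include its proof, so that no unique continuation result is quoted.

Ricci flatness is used only through $\D^\alpha\R_{\alpha\beta\gamma\delta}=0$.
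Theorem \ref{thm:ext} therefore holds for all metrics with divergence free
curvature, in particular for all Einstein metrics. (In Riemannian signature the
same condition is used for unique continuation in \cite{JW}.)

The second main result of \cite{IK} shows that extension can fail across the
horizon of the Kerr space-time $(\mathcal{K}(m,a),\g)$. Let $\E$ be a domain of
outer communications, $\HH^-$ its past event horizon, and $\T$, $Z$ the
stationary and the axial Killing vector-fields.

\begin{theorem}\label{thm:kerr}
Let $0<a<m$ and let $U_0\subseteq\mathcal{K}(m,a)$ be an open set that meets
$\HH^-\cap\overline{\E}$. There are an open set $U\subseteq U_0$, diffeomorphic
to a ball and meeting $\HH^-$, and a smooth Lorentz metric $\gt$ in $U$ such
that:

(i) $\gt$ is Ricci flat, $\Lie_\T\gt=0$, and $\gt=\g$ in $U\setminus\E$;

(ii) no Killing vector-field of $(U,\gt)$ agrees with $Z$ in $U\setminus\E$.
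\end{theorem}

This is slightly stronger than \cite[Theorem 1.3]{IK}, which excludes only the
extensions that commute with $\T$. As in \cite{IK}, the metric comes from a
characteristic initial value problem. The reduction to the Ernst equations and
the frame estimates of \cite{IK} are replaced by one observation: an extension
of $Z$ would force the characteristic data to be analytic, by a theorem of
M\"uller zum Hagen \cite{MzH}. That a horizon Killing vector-field brings
analyticity with it is well known, see for example \cite{MI}. For earlier
examples of non-extension across Killing horizons see \cite[Section 5]{Ch}.

Theorem \ref{thm:ext} is proved in section \ref{sec:ext} and Theorem
\ref{thm:kerr} in section \ref{sec:kerr}. We do not discuss the further results
on null hypersurfaces in \cite[Section 4]{IK}.

\section{Proof of Theorem \ref{thm:ext}}\label{sec:ext}

We write $\R(X,Y)=[\D_X,\D_Y]-\D_{[X,Y]}$, and $\D Z$ for the endomorphism
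$X\mapsto\D_XZ$. Recall that if $Z$ is Killing then $\D Z$ is skew and
$\D_X(\D Z)=\R(X,Z)$.

Choose coordinates $x=(t,y)\in\mathbb{R}\times\mathbb{R}^{d-1}$ centered at $p$,
with $t=f$, and a small cube $Q=[-\rho,\rho]^d$, in which $O=\{t<0\}$. Let
$L=\pr_t$. Along the $t$-lines we solve the linear ordinary differential system
\begin{equation}\label{transport}
\D_LZ=AL,\qquad \D_LA=\R(L,Z),
\end{equation}
for a vector-field $Z$ and a skew endomorphism field $A$, starting from the
given values of $(Z,\D Z)$ at $t=-\rho/2$. The solution is smooth in $Q$ and, by
uniqueness, equals the given pair $(Z,\D Z)$ for $t<0$. Since $A$ is skew, it is
enough to show that $\D Z=A$ near $p$.

\subsection{Tensorial identities}
An endomorphism field $E$ acts on tensors, $S\mapsto E\cdot S$, as the
derivation that vanishes on functions, equals $E$ on vectors, and commutes with
contractions. Set
\[
\Lh S=\D_ZS-A\cdot S.
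\]
Then $\Lh$ is a derivation that commutes with contractions, and $\Lh\g=0$
because $A$ is skew. For $t<0$ it is the Lie derivative $\Lie_Z$. We define the
tensors
\begin{equation}\label{BPW}
B(X)=\D_XZ-AX,\qquad P(X)=\D_XA-\R(X,Z),\qquad W=\Lh\R.
\end{equation}
All three vanish for $t\leq0$, and \eqref{transport} says that $B(L)=0$ and
$P(L)=0$.

\begin{lemma}\label{lem:id}
For every coordinate vector-field $X$ and every tensor-field $S$,
\begin{align}
\D_L(B(X))&=P(X)L,\label{idB}\\
\D_L(P(X))&=W(L,X)+\R(L,B(X)),\label{idP}\\
\D_X(\Lh S)-(\Lh\D S)(X)&=\D_{B(X)}S-P(X)\cdot S.\label{idC}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:id}]
Note that $\D_LX=\D_XL$. We commute $\D_L$ with $\D_X$, and use
\eqref{transport} and the first Bianchi identity:
\begin{align*}
\D_L(B(X))&=\D_X(AL)+\R(L,X)Z-\R(L,Z)X-A\D_LX\\
&=(\D_XA)L-\R(X,Z)L.
\end{align*}
This is \eqref{idB}. In the same way, using the second Bianchi identity,
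\begin{align*}
\D_L(P(X))&=\D_X(\R(L,Z))+[\R(L,X),A]-\D_L(\R(X,Z))\\
&=(\D_Z\R)(L,X)-[A,\R(L,X)]+\R(AL,X)+\R(L,\D_XZ).
\end{align*}
With $AX$ in place of $\D_XZ$ the last line would be $W(L,X)$, which proves
\eqref{idP}. Finally, $(\Lh\D S)(X)=\Lh(\D_XS)-\D_{\Lh X}S$, so the left-hand
side of \eqref{idC} equals
\begin{align*}
&[\D_X,\D_Z]S-(\D_XA)\cdot S+\D_{\D_ZX-AX}S\\
&\qquad=(\R(X,Z)-\D_XA)\cdot S+\D_{\D_XZ-AX}S.\qedhere
\end{align*}
\end{proof}

As in \cite{IK}, the symbol $\MM(\ldots)$ stands for an expression that is
linear in its arguments, with smooth coefficients.

\begin{proposition}\label{prop:wave}
In $Q$ we have $\square_\g W=\MM(W,B,P,\D B,\D P)$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:wave}]
Since $\g$ is Ricci flat, $\R$ is divergence free. Taking the divergence of the
second Bianchi identity and commuting derivatives gives the familiar equation
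$\square_\g\R=\R*\R$, where $\R*\R$ is a sum of metric contractions of
$\R\otimes\R$. We apply \eqref{idC} first to $S=\R$ and then to $S=\D\R$:
\[
\D W=\Lh\D\R+\MM(B,P),\qquad \D^2W=\Lh\D^2\R+\MM(B,P,\D B,\D P).
\]
Now take the trace. Since $\Lh$ is a derivation and $\Lh\g=0$, the trace of
$\Lh\D^2\R$ is $\Lh(\R*\R)=W*\R+\R*W$.
\end{proof}

Let $G$ be the list of the coordinate components of $W$. Let $H$ be the list of
the components of $B$ and $P$ and of their first partial derivatives. By
\eqref{idB}, \eqref{idP}, the first partial derivatives of these two identities,
and Proposition \ref{prop:wave},
\begin{equation}\label{system}
\begin{split}
&|\square_\g G|+|\pr_tH|\leq C(|G|+|\pr G|+|H|)\quad\text{in }Q,\\
&G=0,\quad H=0\quad\text{for }t\leq0.
\end{split}
\end{equation}
Here the norms are Euclidean and $\square_\g$ acts on each component as on a
scalar.

\subsection{A Carleman inequality and the end of the proof}
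The following lemma gives $B=0$, that is $\D Z=A$, near $p$. It therefore
completes the proof of Theorem \ref{thm:ext}.

\begin{lemma}\label{lem:uc}
Smooth solutions $(G,H)$ of \eqref{system} vanish in a neighborhood of $p$ that
depends only on $\g$ and on the coordinates.
\end{lemma}

We derive it from a special case of H\"ormander's inequality
\cite[Chapter 28]{Ho}, which we prove afterwards. Below, $\|\cdot\|$ is the norm
of $L^2(Q)$ for the volume measure of $\g$, and the constants $c,C>0$ do not
depend on $\tau$.

\begin{lemma}\label{lem:carl}
There are $\lambda,\epsilon>0$ such that, if $\rho$ is small enough, the weight
$\vp=-t+\lambda t^2-\epsilon|x|^2$ satisfies
\begin{equation}\label{carl}
\tau^{1/2}\big\|e^{\tau\vp}(|u|+|\pr u|)\big\|\leq C\|e^{\tau\vp}\square_\g u\|
\end{equation}
for all large $\tau$ and all smooth real $u$ supported in the interior of $Q$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:uc}]
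Decrease $\rho$ so that, in addition, $\pr_t\vp<0$ in $Q$ and
$\vp\leq-\epsilon|x|^2$ in $Q\cap\{t\geq0\}$. Let
\[
\delta=\epsilon\rho^2/4,\qquad\Omega=\{x\in Q:t>0,\ \vp>-\delta\},\qquad
F=|G|+|\pr G|.
\]
Then $\Omega\subseteq\{|x|<\rho/2\}$. By Gronwall's lemma
$|H(t,y)|\leq C\int_0^tF(s,y)\,ds$. Since $\vp$ decreases in $t$, for
$(t,y)\in\Omega$ the segment $(0,t]\times\{y\}$ lies in $\Omega$, and
\[
(e^{\tau\vp}|H|)(t,y)\leq C\int_0^t(e^{\tau\vp}F)(s,y)\,ds.
\]
By the Cauchy--Schwarz inequality,
$\|e^{\tau\vp}H\|_{L^2(\Omega)}\leq C\|e^{\tau\vp}F\|_{L^2(\Omega)}$.

Apply \eqref{carl} to the components of $\chi G$, where the cutoff $\chi$ is
supported in the interior of $Q$ and equals $1$ for $|x|\leq\rho/2$. Outside
$\Omega$, either $t\leq0$ and $\square_\g(\chi G)=0$, or $\vp\leq-\delta$. So
\eqref{system} gives
\[
\tau^{1/2}\|e^{\tau\vp}F\|_{L^2(\Omega)}
\leq C\|e^{\tau\vp}F\|_{L^2(\Omega)}+Ce^{-\tau\delta}.
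\]
For large $\tau$ we absorb the first term on the right. As $\vp>-\delta$ in
$\Omega$, we obtain $\|F\|_{L^2(\Omega)}\leq C\tau^{-1/2}$. Thus $F=0$, and then
$H=0$, in $\Omega$. Hence $G$ and $H$ vanish in the neighborhood
$Q\cap\{\vp>-\delta\}$ of $p$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:carl}]
\emph{Step 1: Finsler's lemma} \cite{Fi}. Let $q,k$ be quadratic forms on a
finite-dimensional real vector space, with $q(X)>0$ whenever $k(X)=0$ and
$X\neq0$. We claim that $q-\mu k$ is positive definite for some
$\mu\in\mathbb{R}$.

Suppose that $k(X)>0>k(Y)$, and let $\nu=q(X)/k(X)$. The polynomial
$s\mapsto k(X+sY)$ has a positive and a negative root. The polynomial
$s\mapsto(q-\nu k)(X+sY)$ is positive at both and vanishes at $0$. Its
coefficient of $s^2$ is therefore positive, which means that
$q(Y)/k(Y)<q(X)/k(X)$. On the unit sphere $q/k\to\pm\infty$ as $k\to0^\pm$. So
$q/k$ attains its minimum on $\{k>0\}$ and its maximum on $\{k<0\}$, when these
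sets are nonempty. Any $\mu$ strictly below this minimum and strictly above this
maximum will do.

\emph{Step 2: the weight.} By \eqref{pc} and Step 1, for some $\mu$ the form
$-\D^2t-\mu\g$ is positive definite on $\ker dt\subseteq T_p\M$. By Step 1 with
$k=dt^2$, the form $-\D^2t-\mu\g+2\lambda\,dt^2$ is positive definite on $T_p\M$
for large $\lambda$. Let $V$ be the gradient of $\vp$. We claim that, for a
small $\epsilon$ and then a large $\lambda$, we have at $p$
\begin{equation}\label{pos}
\D^2\vp-\mu\g\ \text{ is positive definite},\qquad(\D^2\vp+\mu\g)(V,V)>0.
\end{equation}
The first condition is clear. The vector $V(p)=-\D t(p)\neq0$ does not depend on
$\lambda$. If it is null, the second condition follows from the first.
Otherwise it holds for large $\lambda$, since $\lambda$ contributes the term
$2\lambda\,\g(V,V)^2$. We take $\rho$ so small that \eqref{pos} holds throughout
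$Q$.

\emph{Step 3: integration by parts.} For $w=e^{\tau\vp}u$ we have
$e^{\tau\vp}\square_\g u+2\mu\tau w=I+\tau J$, where
\[
I=\square_\g w+\tau^2\g(V,V)w,\qquad J=-2V(w)+(2\mu-\square_\g\vp)w.
\]
We integrate by parts, using $\operatorname{div}V=\square_\g\vp$ and
\begin{align*}
2\g(\D w,\D(Vw))&=2\D^2\vp(\D w,\D w)+V(\g(\D w,\D w)),\\
V(\g(V,V))&=2\D^2\vp(V,V).
\end{align*}
The result is
\begin{align*}
\int(\square_\g w)\,J&=2\int(\D^2\vp-\mu\g)(\D w,\D w)
-\frac12\int(\square_\g^2\vp)\,w^2,\\
\int\g(V,V)\,w\,J&=2\int(\D^2\vp+\mu\g)(V,V)\,w^2.
\end{align*}
By \eqref{pos}, for large $\tau$,
\[
\|e^{\tau\vp}\square_\g u+2\mu\tau w\|^2\geq2\tau\int IJ
\geq c\big(\tau\|\pr w\|^2+\tau^3\|w\|^2\big).
\]
The term $2\mu\tau w$ is absorbed by the right-hand side. Since
$e^{\tau\vp}(|u|+|\pr u|)\leq|\pr w|+C\tau|w|$, the inequality \eqref{carl}
follows.
\end{proof}

\section{Proof of Theorem \ref{thm:kerr}}\label{sec:kerr}

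We perturb the Kerr data on a $\T$-invariant null hypersurface transversal to
$\HH^-$ by a function that is smooth but not analytic. We then show that an
extension of $Z$ would make this function analytic. Two standard results are
used.

The first is the solvability of the characteristic initial value problem.
Consider coordinates $(v,s,y)$, with $0\leq v<v_+$, $s_-\leq s<s_+$ and
$y=(y^1,y^2)$ in a disc, and let $\NN=\{v=0\}$, $\NNb=\{s=s_-\}$. We say that a
Lorentz metric is in \emph{Gaussian null form} if $\NN$ is null, the $s$-lines
in $\NN$ and all the $v$-lines are affinely parametrized future null geodesics,
and
\[
\g(\pr_v,\pr_s)=-1,\qquad\g(\pr_v,\pr_{y^i})=0\qquad\text{along }\NN.
\]
The level sets of $s$ are then null. The \emph{data} of the metric are the
positive definite matrix $\gamma_{ij}=\g(\pr_{y^i},\pr_{y^j})$ on $\NN\cup\NNb$
and the $1$-form $\g(\D_{\pr_{y^i}}\pr_s,\pr_v)$ on $\NN\cap\NNb$. The
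\emph{constraints} are the Raychaudhuri equation
\begin{equation}\label{ray}
\pr_s\tr\kappa+\tfrac12\tr(\kappa^2)=0,\qquad\kappa=\gamma^{-1}\pr_s\gamma,
\end{equation}
on $\NN$, and the same equation with $v$ in place of $s$ on $\NNb$.

\begin{theorem}[\cite{Re,Lu,CCW}]\label{thm:civp}
Smooth data that satisfy the constraints are attained by a smooth Ricci flat
metric in Gaussian null form, defined in a neighborhood of $\NN$ in
$\{v\geq0,\ s\geq s_-\}$. The solution is unique in domains of dependence: its
value at a point is determined by the data in the causal past of that point.
\end{theorem}

Existence near $\NN\cap\NNb$ is due to Rendall \cite{Re}. Existence along all of
$\NN$ is due to Luk \cite{Lu} for spherical sections and to Cabet, Chru\'sciel
and Tagne Wafo \cite{CCW} in general; see also \cite[Theorem 1.1]{CWG}. The
Gaussian null form only fixes the diffeomorphism freedom.

\begin{theorem}[M\"uller zum Hagen \cite{MzH}]\label{thm:mzh}
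A smooth Ricci flat Lorentz metric in dimension four is real analytic, in
suitable coordinates, near every point at which one of its Killing vector-fields
is timelike.
\end{theorem}

\subsection{The metric $\gt$}
Fix $p\in U_0\cap\HH^-\cap\overline{\E}$, off the axis and off the bifurcation
sphere. Near $p$ we have the outgoing Kerr coordinates $(\theta,r,\phi_-,u_-)$,
in which $\T=\pr_{u_-}$ and $Z=\pr_{\phi_-}$. With $\Delta=r^2+a^2-2mr$ we have,
locally, $\HH^-=\{\Delta=0\}$, $\E=\{\Delta>0\}$ and $d\Delta\neq0$. Besides the
analyticity of the Kerr metric we need just two formulas:
\begin{equation}\label{kerr}
\begin{split}
&\g(\T,\T)=\frac{a^2\sin^2\theta}{r^2+a^2\cos^2\theta}\quad\text{on }\HH^-,\\
&\g(\T,\T)\g(Z,Z)-\g(\T,Z)^2=-\Delta\sin^2\theta.
\end{split}
\end{equation}

Let $\Sigma=\HH^-\cap\{\phi_-=\phi_-(p)\}$, with coordinates
$y^1=\theta-\theta(p)$ and $y^2=u_--u_-(p)$. Its coordinate vectors $\pr_\theta$
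and $\T$ are orthogonal and, since $a>0$, both are spacelike. Choose along
$\Sigma$ a $\T$-invariant future null normal transversal to $\HH^-$. Its
geodesics, with affine parameter $s$ vanishing on $\Sigma$, form a null
hypersurface $\NN$. We keep $y$ constant along them and complete $(s,y)$ to
coordinates $(v,s,y)$ in which $\g$ has Gaussian null form. This construction
commutes with the flow of $\T$. Hence, near $p=(0,0,0)$,
\[
\T=\pr_{y^2},\qquad\HH^-=\{s=0\},\qquad\E=\{s>0\},\qquad\pr_s\Delta(p)>0.
\]

Fix small $s_-<0<s_+$. Let $\psi\geq0$ be a smooth function of $s$ that vanishes
for $s\leq0$ and fails to be analytic at each point of a sequence
$s_n\downarrow0$. A sum of small bumps with disjoint supports will do. We keep
the Kerr data on $\NNb$, and replace the Kerr matrix $\gamma$ on $\NN$ by
\begin{equation}\label{data}
\widetilde\gamma=b^2\widehat\gamma,\qquad
\widehat\gamma=\gamma+\psi(s)\,(dy^1)^2.
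\end{equation}
With $\widehat\kappa=\widehat\gamma^{-1}\pr_s\widehat\gamma$, the constraint
\eqref{ray} for $\widetilde\gamma$ is the linear equation
\[
4\pr_s^2b+2(\tr\widehat\kappa)\,\pr_sb
+\big(\pr_s\tr\widehat\kappa+\tfrac12\tr(\widehat\kappa^2)\big)b=0.
\]
We take the solution that equals $1$ for $s\leq0$. It is independent of $y^2$,
and it is positive once $s_+$ is decreased.

Let $\gt$ be the metric given by Theorem \ref{thm:civp} for these data. The
causal past of a point $x$ close to $p$ lies in $\{s\leq s(x)\}$ and in a thin
tube around the segment $\{v=0,\ y=0,\ s_-\leq s\leq0\}$. We apply uniqueness
twice. Comparing $\gt$ with $\g$ shows that, near $p$, $\gt=\g$ for $s\leq0$.
Comparing $\gt$ with its small translates in $y^2$, which have the same data,
shows that $\Lie_\T\gt=0$ near $p$. Thus, for small $\rho$, part (i) of the
theorem holds in
\[
U=\{0<v<\rho,\ |s|<\rho,\ |y|<\rho\}\subseteq U_0,
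\]
and $\gt$ is smooth in $\overline U$.

\subsection{The obstruction}
Suppose that $\widetilde Z$ is a Killing vector-field of $(U,\gt)$ that equals
$Z$ for $s\leq0$. Together with its covariant derivative it solves the linear
system \eqref{transport} for the metric $\gt$, with $L=\pr_v$. It therefore
extends smoothly up to $v=0$.

Consider the generator $\sigma(s)=(0,s,0)$ of $\NN$. By \eqref{kerr}, the Gram
determinant of $\T$ and $\widetilde Z$ along $\sigma$ equals
$-\Delta\sin^2\theta$ for $s\leq0$. So it vanishes at $s=0$ with negative
derivative, and it is negative at $\sigma(s_n)$ for some large $n$. Hence some
constant linear combination $K$ of $\T$ and $\widetilde Z$ is a Killing
vector-field that is timelike at $\sigma(s_n)$.

At this point $K$ is transversal to the null hypersurface $\NN$, and we may
assume that $K(v)>0$. The flow of $K$ for a short positive time then maps a
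neighborhood of $\sigma(s_n)$ in $\{v\geq0\}$ isometrically into the open subset
of $U$ where $K$ is timelike. There $\gt$ is analytic, by Theorem
\ref{thm:mzh}.

The $s$-lines in $\NN$ are affinely parametrized geodesics, so $\pr_{y^1}$ and
$\pr_{y^2}$ are Jacobi fields along $\sigma$. The flow carries them to Jacobi
fields along a geodesic of an analytic metric. Such geodesics and Jacobi fields
solve analytic ordinary differential equations. It follows that the scalar
products $\widetilde\gamma_{ij}(s,0)$ are analytic near $s=s_n$. So are the
functions $\gamma_{ij}(s,0)$, because the Kerr metric is analytic. But then, by
\eqref{data},
\[
\psi=\gamma_{22}\,\widetilde\gamma_{11}/\widetilde\gamma_{22}-\gamma_{11}
\]
is analytic at $s_n$. This contradiction proves (ii).\qed

\begin{thebibliography}{99}

\bibitem{Al} S. Alexakis, \emph{Unique continuation for the vacuum Einstein
equations}, arXiv:0902.1131.

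\bibitem{AIK} S. Alexakis, A. D. Ionescu and S. Klainerman, \emph{Hawking's
local rigidity theorem without analyticity}, Geom. Funct. Anal. \textbf{20}
(2010), 845--869.

\bibitem{CCW} A. Cabet, P. T. Chru\'sciel and R. Tagne Wafo, \emph{On the
characteristic initial value problem for nonlinear symmetric hyperbolic systems,
including Einstein equations}, Dissertationes Math. \textbf{515} (2016);
arXiv:1406.3009.

\bibitem{Ch} P. T. Chru\'sciel, \emph{On analyticity of static vacuum metrics at
non-degenerate horizons}, Acta Phys. Polon. B \textbf{36} (2005), 17--26.

\bibitem{CWG} P. T. Chru\'sciel, R. Tagne Wafo and F. Gray, \emph{The
``neighborhood theorem'' for the general relativistic characteristic Cauchy
problem in higher dimensions}, arXiv:2305.07306.

\bibitem{Fi} P. Finsler, \emph{\"Uber das Vorkommen definiter und semidefiniter
Formen in Scharen quadratischer Formen}, Comment. Math. Helv. \textbf{9}
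(1936/37), 188--192.

\bibitem{Ge} R. Geroch, \emph{Limits of spacetimes}, Comm. Math. Phys.
\textbf{13} (1969), 180--193.

\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial differential
operators IV}, Springer, Berlin, 1985.

\bibitem{IK} A. D. Ionescu and S. Klainerman, \emph{On the local extension of
Killing vector-fields in Ricci flat manifolds}, J. Amer. Math. Soc. \textbf{26}
(2013), 563--593; arXiv:1108.3575.

\bibitem{IK2} A. D. Ionescu and S. Klainerman, \emph{Rigidity results in general
relativity: a review}, Surv. Differ. Geom. \textbf{20} (2015), 123--156;
arXiv:1501.01587.

\bibitem{JW} Y. Jin and Z. Wang, \emph{A geometric Calder\'on problem for
differential forms}, arXiv:2611.24903.

\bibitem{Ko} B. Kostant, \emph{Holonomy and the Lie algebra of infinitesimal
motions of a Riemannian manifold}, Trans. Amer. Math. Soc. \textbf{80} (1955),
528--542.

\bibitem{Lu} J. Luk, \emph{On the local existence for the characteristic initial
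value problem in general relativity}, Int. Math. Res. Not. (2012), 4625--4678.

\bibitem{MI} V. Moncrief and J. Isenberg, \emph{Symmetries of higher dimensional
black holes}, Classical Quantum Gravity \textbf{25} (2008), 195015.

\bibitem{MzH} H. M\"uller zum Hagen, \emph{On the analyticity of stationary
vacuum solutions of Einstein's equation}, Proc. Cambridge Philos. Soc.
\textbf{68} (1970), 199--201.

\bibitem{No} K. Nomizu, \emph{On local and global existence of Killing vector
fields}, Ann. of Math. \textbf{72} (1960), 105--120.

\bibitem{Re} A. D. Rendall, \emph{Reduction of the characteristic initial value
problem to the Cauchy problem and its applications to the Einstein equations},
Proc. Roy. Soc. London Ser. A \textbf{427} (1990), 221--239.

\end{thebibliography}

\end{document}
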